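\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ubf}{\mathbf{u}}
\newcommand{\vbf}{\mathbf{v}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Schmidt's game, lacunary matrices, and a queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M_k)$ be a lacunary sequence of real $m\times n$ matrices and
$(Z_k)$ a uniformly discrete sequence of subsets of $\R^m$. Broderick,
Fishman and Kleinbock proved that the set
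$$\{\x\in\R^n:\ \inf_k d(M_k\x,Z_k)>0\}$$
is winning on the support of any absolutely decaying measure. We give a
short proof based on the pigeonhole principle. The conditions still to be
met wait in a queue, and Alice alternately meets as many of them as she can
and meets the oldest one. The proof gives a larger winning parameter than
the original, and applies without change to the strong game.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $\pi$ for the projection of $\R^n$ onto $\T^n=\R^n/\Z^n$. For a
nonsingular integer $n\times n$ matrix $M$ and a point $y\in\T^n$, put
$$
\tilde E(M,y)=\left\{\x\in\R^n:\
y\notin\overline{\{\pi(M^k\x):k\in\N\}}\right\}.
$$
This set is null when $M$ acts ergodically on the torus. Nevertheless Dani
\cite{D} showed that, for semisimple $M$ and rational $y$, it is winning for
Schmidt's game \cite{S}, and so has full Hausdorff dimension.

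Broderick, Fishman and Kleinbock \cite{BFK} placed this result in the
following setting. For a sequence $\cm=(M_k)$ of nonzero real $m\times n$
matrices and a sequence $\cz=(Z_k)$ of subsets of $\R^m$, let
$$
\tilde E(\cm,\cz)=\{\x\in\R^n:\ \inf_k d(M_k\x,Z_k)>0\}.
$$
Distances are Euclidean, and matrices carry the operator norm. One calls
$\cm$ {\sl lacunary\/} if $\inf_k\|M_{k+1}\|/\|M_k\|>1$. A set is
{\sl $\delta$-uniformly discrete\/} if its distinct points are more than
$\delta$ apart, and $\cz$ is {\sl uniformly discrete\/} if one $\delta>0$
serves for every $Z_k$. The game and the relevant measures are recalled in
\S\S\ref{game}--\ref{measures}. Our purpose is to give a simpler proof of
the main theorem of that paper.

\begin{thm}[{\cite[Theorem 1.3]{BFK}}]\label{main}
Let $K\subset\R^n$ be the support of an absolutely decaying measure. There
is $\alpha=\alpha(K)>0$ such that $\tilde E(\cm,\cz)$ is $\alpha$-winning on
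$K$ for all lacunary $\cm$ and all uniformly discrete $\cz$.
\end{thm}

For a $(C,\gamma)$-absolutely decaying measure we obtain every
$\alpha<1/(C^{1/\gamma}+1)$, whereas \cite[Theorem 4.1]{BFK} requires
$\alpha<1/(2C^{1/\gamma}+1)$. The precise statement, Theorem \ref{precise},
also leads quickly to the application to the torus.

\begin{cor}[{\cite[Theorem 1.2]{BFK}}]\label{torus}
With the same $K$ and $\alpha$, the set $\tilde E(M,y)$ is $\alpha$-winning
on $K$ for every nonsingular integer matrix $M$ and every $y\in\T^n$.
\end{cor}

The difficulty in Theorem \ref{main} is that $\alpha$ is fixed in advance.
Each index $k$ obliges Alice to move away from one hyperplane, at a scale
comparable to $\|M_k\|^{-1}$. The number of new hyperplanes per turn is
bounded, but it is large when Bob's parameter $\beta$ is small, so she cannot
keep up by treating them one at a time.

There are two established ways around this. The first is to cut the game
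into blocks of $r$ turns, and on each turn to avoid a fixed proportion of the
remaining hyperplanes of the current block. The number of hyperplanes in a
block depends on $r$, while $r$ must exceed a multiple of the logarithm of
that number, so the two are chosen together. Moshchevitin \cite{M},
developing a dichotomy argument from \cite{S}, used this method on $\R^n$;
see also \cite{BBFKW} for fractals in $\R$. In \cite{BFK}, which draws on
\cite{M} and \cite{ET}, the proportion is obtained by integrating against the
measure. Broderick, Fishman and Simmons \cite[Theorem 4.1]{BFS} ran the block
argument in an auxiliary `percentage game' and deduced that
$\tilde E(\cm,\cz)$ is hyperplane absolute winning. By \cite{BFKRW}, it is
therefore winning on every hyperplane diffuse set. The second way is the
potential game of Fishman, Simmons and Urba\'nski \cite[Appendix C]{FSU}.
Winning that game is easy here, but the work then lies in its equivalence
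with the absolute game \cite[Theorem C.8]{FSU}, proved with a weighted
potential function, and in the transfer to $K$.

The proof below uses no blocks, weights, integration or auxiliary games, and
it does not need the theorem on intersections of winning sets. Alice keeps
the pending indices in a queue and chooses from a bounded list of moves.
\begin{itemize}
\item On odd turns she removes as many indices as she can. This keeps the
queue bounded.
\item On even turns she removes the index at the front. As the queue is
bounded, this keeps the waiting time bounded.
\end{itemize}
A bounded waiting time is all that the theorem requires.

The two lemmas we use are proved in full, but their ideas are not new.
Lemma \ref{linear} is a form of the reduction to hyperplanes in \cite{BFK}.
Lemma \ref{menu} lets us avoid a fixed proportion of hyperplanes by
pigeonholing over a finite net, as is done with a net of hyperplanes in
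\cite[Lemma 2.1]{BFS}. What we add is the queue. Interleaving a greedy rule
with first-come, first-served is a familiar way to prevent starvation in
scheduling, but we have not seen it used for this problem.

\section{Schmidt's game}\label{game}

Let $B(\x,\rho)$ denote the closed ball with center $\x$ and radius $\rho$.
Fix a nonempty closed set $K\subset\R^n$ and $\alpha,\beta\in(0,1)$. The
$(\alpha,\beta)$-game on $K$ has two players, Alice and Bob. Bob opens with
any $\x_1\in K$ and $\rho_1>0$. On turn $j=1,2,\dots$ Alice selects a point
$$\y_j\in K\cap B\big(\x_j,(1-\alpha)\rho_j\big),$$
so that $B(\y_j,\alpha\rho_j)\subset B(\x_j,\rho_j)$. Bob answers with
$\x_{j+1}\in K$ such that
$$
B(\x_{j+1},\rho_{j+1})\subset B(\y_j,\alpha\rho_j),
\qquad\text{where }\rho_{j+1}=\alpha\beta\rho_j.
$$
All these balls have exactly one common point $\x_\infty$, and it lies in
$K$. A set $S\subset\R^n$ is {\sl $\alpha$-winning on $K$\/} if, for each
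$\beta\in(0,1)$, Alice has a strategy that forces $\x_\infty\in S$. It is
{\sl winning on $K$\/} if this holds for some $\alpha$.

\section{Absolutely decaying measures}\label{measures}

For an affine hyperplane $\cl\subset\R^n$, write $\cl^{(\varepsilon)}$ for
its closed $\varepsilon$-neighborhood. A nonzero locally finite Borel measure
$\mu$ on $\R^n$ is {\sl $(C,\gamma)$-absolutely decaying\/} if there is
$\rho_0>0$ such that
\begin{equation}\label{decay}
\mu\big(B(\x,\rho)\cap\cl^{(\varepsilon)}\big)
<C(\varepsilon/\rho)^\gamma\,\mu\big(B(\x,\rho)\big)
\end{equation}
for all hyperplanes $\cl$, all $\x\in\supp\mu$, $0<\rho<\rho_0$ and
$\varepsilon>0$. It is {\sl absolutely decaying\/} if this holds for some
$C,\gamma>0$. The case $\x\in\cl$, $\varepsilon=\rho$ shows that $C>1$.

We need only one consequence of \eqref{decay}. Let $0<\lambda<1$. Following
\cite{BFKRW}, call a nonempty closed set $K\subset\R^n$ {\sl hyperplane
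$\lambda$-diffuse\/} if there is $\rho_0>0$ such that
\begin{equation}\label{diffuse}
K\cap B(\x,\rho)\not\subset\cl^{(\lambda\rho)}
\end{equation}
for all hyperplanes $\cl$, all $\x\in K$ and $0<\rho<\rho_0$. With
$\varepsilon=C^{-1/\gamma}\rho$, inequality \eqref{decay} says that
$B(\x,\rho)\smallsetminus\cl^{(\varepsilon)}$ has positive measure, so this
set meets $\supp\mu$. Hence (cf.\ \cite[Proposition 5.1]{BFKRW})
\begin{equation}\label{support}
\supp\mu\ \text{ is hyperplane $C^{-1/\gamma}$-diffuse.}
\end{equation}

On a diffuse set, a bounded list of moves is enough to get away from any
given hyperplane.

\begin{lem}\label{menu}
Let $K$ be hyperplane $\lambda$-diffuse, with $\rho_0$ as above, and let
$0<\alpha<\lambda/(1+\lambda)$. There are $\eta\in(0,1)$ and $P\in\N$ with
the following property. For every $\x\in K$ and $0<\rho<\rho_0$ there is a
set $Y\subset K\cap B\big(\x,(1-\alpha)\rho\big)$ of at most $P$ points such
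that, for each hyperplane $\cl$,
$$d(\y,\cl)>(\alpha+\eta)\rho\quad\text{for some }\y\in Y.$$
\end{lem}

\begin{proof}
Define $\eta\in(0,1)$ by $\lambda(1-\alpha)=\alpha+2\eta$. Let $Y$ be a
maximal $\eta\rho$-uniformly discrete subset of
$K\cap B\big(\x,(1-\alpha)\rho\big)$. The balls of radius $\eta\rho/2$ about
its points are disjoint and lie in $B\big(\x,(1+\eta/2)\rho\big)$, so
comparing volumes gives $\#Y\le P:=\lfloor(1+2/\eta)^n\rfloor$. By
\eqref{diffuse}, some point of $K\cap B\big(\x,(1-\alpha)\rho\big)$ is
farther than $(\alpha+2\eta)\rho$ from $\cl$. By maximality, that point is
within $\eta\rho$ of some $\y\in Y$.
\end{proof}

\section{Proofs}\label{proofs}

We prove the following statement. Lacunary sequences satisfy its hypothesis,
so by \eqref{support} it gives Theorem \ref{main} for every
$\alpha<1/(C^{1/\gamma}+1)$.

\begin{thm}\label{precise}
Let $K\subset\R^n$ be hyperplane $\lambda$-diffuse, and let
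$0<\alpha<\lambda/(1+\lambda)$. Let $\cm=(M_k)$ be a finite or infinite
sequence of real $m\times n$ matrices whose norms $t_k=\|M_k\|$ satisfy
\begin{equation}\label{sparse}
\inf_k t_k>0\qquad\text{and}\qquad
\sup_{T>0}\#\{k:\ T\le t_k\le 2T\}<\infty.
\end{equation}
Then $\tilde E(\cm,\cz)$ is $\alpha$-winning on $K$ for every uniformly
discrete $\cz$.
\end{thm}

First we check that, in a small ball, each index contributes one hyperplane.

\begin{lem}\label{linear}
Let $M$ be an $m\times n$ matrix of norm $t>0$, let $Z\subset\R^m$ be
$\delta$-uniformly discrete, and let $B(\x,\rho)\subset\R^n$ be a ball with
$t\rho\le\delta/4$. Then there is a hyperplane $\cl$ such that
$$
d(M\w,Z)\ge t\,\min\big(\rho,\,d(\w,\cl)\big)
\quad\text{for all }\w\in B(\x,\rho).
$$
\end{lem}

\begin{proof}
At most one point of $Z$ lies in $B(M\x,\delta/2)$. Call it $\z$, and put
$\z=M\x$ if there is none. For $\w\in B(\x,\rho)$, every point of
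$Z\smallsetminus\{\z\}$ is at distance at least $\delta/2-t\rho\ge t\rho$
from $M\w$. Since $\|M^T\|=t$, there is a unit vector $\ubf\in\R^m$ with
$\|M^T\ubf\|=t$. The affine function $\w\mapsto\ubf\cdot(M\w-\z)$ has
gradient of length $t$, so its zero set is a hyperplane $\cl$, and
\[
\|M\w-\z\|\ge|\ubf\cdot(M\w-\z)|=t\,d(\w,\cl).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Fix $\beta\in(0,1)$ and $\delta>0$ such that every $Z_k$ is
$\delta$-uniformly discrete. Take $\eta$ and $P$ from Lemma \ref{menu}. Alice
moves arbitrarily until Bob's radius is below $\rho_0$, and we number the
turns from that moment on. On turn $j$ she will choose from the set $Y_j$
that Lemma \ref{menu} provides for $\x_j$ and $\rho_j$. All its points are
legal moves.

Say that $\y\in Y_j$ {\sl clears\/} the index $k$ on turn $j$ if
$$
d(M_k\w,Z_k)\ge\eta\,t_k\rho_j
\quad\text{for all }\w\in B(\y,\alpha\rho_j).
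$$
Then
\begin{equation}\label{clear}
\text{each $k$ with $t_k\rho_j\le\delta/4$ is cleared by some point of
$Y_j$.}
\end{equation}
Indeed, apply Lemma \ref{linear} to $M_k$, $Z_k$ and $B(\x_j,\rho_j)$ to get
a hyperplane $\cl$. By Lemma \ref{menu} there is $\y\in Y_j$ such that all of
$B(\y,\alpha\rho_j)$ is farther than $\eta\rho_j$ from $\cl$, and this $\y$
clears $k$.

Say that $k$ {\sl arrives\/} on the first turn $j$ with
$t_k\rho_j\le\delta/4$. Every index arrives, since $\rho_j\to0$. On its turn
of arrival,
\begin{equation}\label{arrival}
c\le t_k\rho_j\le\delta/4,\qquad\text{where }\
c=\min\big(\rho_1\inf_\ell t_\ell,\ \alpha\beta\delta/4\big)>0,
\end{equation}
because either $j=1$ or $t_k\rho_{j-1}>\delta/4$. The norms of the indices
arriving on one turn are thus within a fixed ratio of each other. By
\eqref{sparse}, there is $N\in\N$ such that at most $N$ indices arrive on any
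turn.

\smallskip\noindent{\it The strategy.}
At the start of turn $j$ the arriving indices join the back of a queue, in
any order. Alice then chooses $\y_j\in Y_j$ so as to clear
\begin{itemize}
\item as many members of the queue as possible, if $j$ is odd;
\item the member at the front of the queue, if $j$ is even.
\end{itemize}
The members she clears leave the queue. If it is empty, she takes any point
of $Y_j$. Since the radii decrease, \eqref{clear} applies to every member of
the queue, so she can always follow this rule.

\smallskip\noindent{\it The queue is bounded.}
Let $q_j$ be its length just before Alice moves on turn $j$. If $j$ is odd,
then by \eqref{clear} and the pigeonhole principle she clears at least
$q_j/P$ members. Hence
$$
\max(q_{j+1},q_{j+2})\le(1-1/P)\,q_j+2N\qquad(j\text{ odd}).
$$
Since $q_1\le N$, induction gives $q_j\le 2NP$ for all $j$.

\smallskip\noindent{\it The wait is bounded.}
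Suppose that $k$ arrives on turn $j$. Fewer than $2NP$ indices are ahead of
it, no index is later placed ahead of it, and the front member leaves on
every even turn. So Alice clears $k$ on some turn $i$ with $j\le i<j+4NP$.
Since $\x_\infty\in B(\y_i,\alpha\rho_i)$, it follows from \eqref{arrival}
that
$$
d(M_k\x_\infty,Z_k)\ge\eta\,t_k\rho_i
\ge\eta\,(\alpha\beta)^{4NP}\,t_k\rho_j
\ge\eta\,(\alpha\beta)^{4NP}c.
$$
The last quantity is positive and independent of $k$. Therefore
$\x_\infty\in\tilde E(\cm,\cz)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
Write $\pi^{-1}(y)=\y+\Z^n$, and let $r$ be the spectral radius of $M$.
Suppose first that $r>1$. By the Jordan normal form there is an integer
$s\ge0$ such that $\|M^k\|$ lies between two positive constant multiples of
$k^sr^k$ for all $k\ge1$. So \eqref{sparse} holds for $M_k=M^k$, and Theorem
\ref{precise} applies with $Z_k=\y+\Z^n$.

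Now suppose that $r\le1$. Kronecker's theorem \cite{Kr} states that a nonzero
algebraic integer whose conjugates all lie in the closed unit disc is a root
of unity. This applies to the eigenvalues of $M$, so $M^p-I$ is singular for
some $p\in\N$, and $\ubf M^p=\ubf$ for some nonzero integer row vector
$\ubf$. Apply Theorem \ref{precise} to the nonzero $1\times n$ matrices
$\ubf M,\dots,\ubf M^p$, with each $Z_k$ equal to $\ubf\y+\Z$. If $\x$ lies
in the resulting $\alpha$-winning set, then by periodicity
$$
\|\ubf\|\,\inf_{k\in\N}d(M^k\x,\y+\Z^n)
\ge\min_{1\le k\le p}d(\ubf M^k\x,\ubf\y+\Z)>0.
$$
Thus $\x\in\tilde E(M,y)$.
\end{proof}

\section{Concluding remarks}

\subsection{The case $K=\R^n$}
The whole space is hyperplane $\lambda$-diffuse for every $\lambda<1$. So
Theorem \ref{precise} gives every $\alpha<1/2$, without the separate escaping
lemma invoked in \cite{M} and \cite[\S5.1]{BFK}. The value $\alpha=1/2$ then
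follows from a general fact \cite[Proposition 1.2]{BHNS}: a winning set is
$\alpha_0$-winning, where $\alpha_0$ is the supremum of those $\alpha$ for
which it is $\alpha$-winning.

\subsection{Strong winning}
In the strong game \cite{Mc}, each player may choose a radius larger than the
one prescribed in \S\ref{game}. If Alice keeps to the radius $\alpha\rho_j$,
then $\alpha\beta\rho_j\le\rho_{j+1}\le\alpha\rho_j$. The proof of Theorem
\ref{precise} uses nothing else about the radii. Hence Theorems \ref{main}
and \ref{precise} and Corollary \ref{torus} hold for the strong game, with
the same strategy. Strong winning was announced in \cite[\S5.2]{BFK}.

\subsection{Hyperplane absolute winning}
The queue also gives a direct proof of \cite[Theorem 4.1]{BFS}. In the
hyperplane absolute game on $\R^n$ \cite{BFKRW}, with parameter
$0<\beta<1/3$, Alice deletes from $B(\x_j,\rho_j)$ the
$\beta\rho_j$-neighborhood of a hyperplane. Bob then picks a ball of radius
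$\rho_{j+1}\ge\beta\rho_j$ inside what is left.

Fix a finite set $F\subset S^{n-1}\times[-1,1]$ which is $\beta/2$-dense for
the metric $\|\vbf-\vbf'\|+|a-a'|$. Let Alice's list of moves on turn $j$
consist of the hyperplanes
$$\{\w:\ \vbf\cdot(\w-\x_j)=a\rho_j\},\qquad(\vbf,a)\in F.$$
They all meet Bob's ball, so $\rho_{j+1}\le(1-\beta/2)\rho_j$ and
$\rho_j\to0$. The hyperplane $\cl$ of Lemma \ref{linear} may also be assumed
to meet the ball: otherwise translate it until it is tangent, which brings it
closer to every point of the ball. Then one of the listed moves leaves only
points farther than $\beta\rho_j/2$ from $\cl$. So \eqref{clear} holds for
this list, with $\eta=\beta/2$ and with the undeleted part of Bob's ball in
place of $B(\y,\alpha\rho_j)$. The rest of the proof is the same, with
$P=\#F$ and with $\beta$ in place of $\alpha\beta$.

\end{document}
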